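# A Short Proof of the Tight Proportionality Bound for PAV with Positive and Negative Votes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a committee election with positive and negative votes, up to $k$ candidates are elected, and a voter benefits both from electing candidates she approves and from rejecting candidates she disapproves. Kraiczy, Papasotiropoulos, Pierczyński and Skowron proved that Proportional Approval Voting (PAV) gives every $\ell$-cohesive group an average satisfaction of at least $(1-\frac{2}{k+4})\ell-\frac32$. We give a short, self-contained proof that sums the effects of one-for-one swaps between two committees. The proof yields the stronger bound $\ell-\frac32$. This matches their lower-bound construction and answers their question of whether the multiplicative loss is inherent to PAV.

## 1 Introduction

Suppose that at most $k$ candidates are to be elected, and that each voter may *approve*, *disapprove*, or stay *neutral* towards each candidate. In the *symmetric utility model* of Kraiczy et al. [2026], a voter gains one unit for each approved candidate who wins and one unit for each disapproved candidate who loses. Proportionality asks that a group forming an $\alpha$-fraction of the electorate receive about an $\alpha$-fraction of the utility its members could secure from the candidates they agree on.

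The main theorem of Kraiczy et al. states that PAV nearly achieves this. For approval ballots, such guarantees are proved by summing the change in the PAV score over a family of swaps. Negative votes complicate the sum, because one swap can cost a voter two units of utility, and the second unit weighs more than the first. The following instance shows how large this effect is.

**Example 1.** The current committee is $\{y_1,\dots,y_k\}$, and some group would like to replace it with $\{x_1,\dots,x_k\}$. A voter outside the group approves only $y_1$ and disapproves only $x_1$. Her utility is $2$, so she contributes $1+\frac12$ to the PAV score. The table shows how much of this is lost in each single swap.

| | remove $y_1$ | remove $y_j$, $j\ge2$ |
|---|:---:|:---:|
| **add $x_1$** | $3/2$ | $1/2$ |
| **add $x_j$, $j\ge 2$** | $1/2$ | $0$ |

Over all $k^2$ swaps she loses $k+\frac12$, whereas a voter who casts no negative votes loses at most $k$. The excess is $\frac12$, regardless of $k$. ⌟

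We will see that no ballot has a larger excess, and that an underrepresented group always gains enough to pay for it.

### 1.1 Contribution of the Paper

We prove that PAV gives every $\ell$-cohesive group an average satisfaction greater than $\ell-\frac32$ (Theorem 1). This implies the theorem of Kraiczy et al. for every $k$ and every group. It also closes the gap in the analysis of PAV that they list as an open problem.

Their proof, to our knowledge the only earlier one, represents the rejection of $c$ by a virtual candidate $\neg c$. It builds a family of injections and derives four kinds of exchanges from them, one of which arises by merging others. The loss of the voters outside the group is bounded in a separate lemma, through a long calculation with five parameters per voter. A case distinction on the size of the group's claim finishes the argument.

We replace these steps with two observations.

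1. Among the committees that fully satisfy the group's common wishes, take one *closest* to the PAV committee. Then no single swap towards it hurts any member of the group. We use all these swaps, so no injections or merging are needed.
2. A voter with utility $w$ has at most $\binom w2$ pairs of units to lose, and losing a pair at once costs an extra $\frac1{w(w-1)}$. Her total excess is therefore at most $\frac12$.

The second observation replaces their lemma. The corresponding excess in that lemma is $1$, and the half that we save is what removes the multiplicative loss.

### 1.2 Related Work

For background on approval-based committee elections, see Lackner and Skowron [2023]. Summing the change in the PAV score over swaps goes back to Aziz et al. [2017]. Aziz et al. [2018] combined this method with the inequality between the harmonic and arithmetic means to bound average satisfaction, and turned it into a polynomial-time local search. Peters et al. [2026] study the efficiency of the committees found by that search.

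Swaps towards a target solution also underlie the results of Fain et al. [2018] on the approximate core and of Masařík et al. [2024] on PAV under matroid constraints. The constraints that negative votes induce on real and virtual candidates do not form a matroid. The model without a bound on the number of winners is treated by Freeman et al. [2020] and Skowron and Górecki [2022]. Talmon and Page [2021] propose other axioms for negative votes.

The closest work is that of Kraiczy et al. [2026], and we keep several of its ideas:

- padding with dummy candidates;
- averaging over the possible partners of an added candidate;
- the estimate $\frac1{w+1}+\frac1{w+2}\ge\frac2{w+3/2}$;
- the observation that a poorly satisfied group must be many swaps away from its preferred committee.

Our proof of Theorem 1 does not invoke any result from that paper.

## 2 Preliminaries

An *election* consists of a set $C$ of $m$ candidates, a set $V$ of $n$ voters, a positive integer $k\le m$, and a ballot $(A_i,D_i)$ for each voter $i$. The disjoint sets $A_i,D_i\subseteq C$ contain the candidates she approves and disapproves, respectively. A *committee* is a set $W\subseteq C$ with $|W|\le k$. The *utility* of voter $i$ is

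$$u_i(W):=|A_i\cap W|+|D_i\setminus W|.$$

For a nonempty group $S\subseteq V$, we write

$$A_S:=\bigcap_{i\in S}A_i,\qquad D_S:=\bigcap_{i\in S}D_i,\qquad \mathrm{avgsat}_S(W):=\frac1{|S|}\sum_{i\in S}u_i(W).$$

**Definition 1** (Kraiczy et al. [2026])**.** For a real number $\ell\ge0$, a nonempty group $S$ is *$\ell$-cohesive* if

$$\ell\le\frac{|S|}{n}\bigl(|D_S|+\min(k,|A_S|)\bigr).\qquad ⌟$$

> **PAV for positive and negative votes.** Let $f(t):=\sum_{j=1}^t\frac1j$, with $f(0)=0$. The *score* of a committee $W$ is $\sum_{i\in V}f(u_i(W))$. The rule returns a committee of maximum score.

Kraiczy et al. maximize the same score over *outcomes*. An outcome is a set $P$ of real and virtual candidates that has at most $k$ real members and never contains both $c$ and $\neg c$. A voter gains one unit for each $c\in P$ that she approves, and one for each $\neg c\in P$ such that she disapproves $c$.

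The two formulations agree. If an optimal outcome $P$ contains neither $c$ nor $\neg c$, then nobody disapproves $c$, since otherwise adding $\neg c$ would raise the score. Hence $P$ gives each voter $i$ the utility $u_i(P\cap C)$. Conversely, each committee $W$ gives the same utilities as the outcome $W\cup\{\neg c: c\notin W\}$. So $P\cap C$ is a committee of maximum score.

## 3 Proportional Approval Voting in the Symmetric Utility Model

**Theorem 1.** *Let $W$ be a committee returned by PAV. Every $\ell$-cohesive group $S$ satisfies*

$$\mathrm{avgsat}_S(W)>\ell-\tfrac32.$$

*In particular, $\mathrm{avgsat}_S(W)\ge(1-\varepsilon)\ell-\frac32$ for $\varepsilon=\frac2{k+4}$.*

*Proof.* We assume that $S$ is underrepresented and choose a family of swaps, each applied separately to $W$. We then bound the gain of the voters in $S$ and the loss of the others. The total will be positive, contradicting the optimality of $W$.

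Write

$$\alpha:=\frac{|S|}{n},\qquad d:=|D_S|+\min(k,|A_S|),\qquad w_i:=u_i(W),\qquad s:=\mathrm{avgsat}_S(W).$$

Since $\ell\le\alpha d$, it suffices to derive a contradiction from

$$s+\tfrac32\le\alpha d. \tag{1}$$

Note that (1) gives $d>s\ge0$.

**The swaps.** Add $k$ dummy candidates towards whom every voter is neutral, and fill $W$ with dummies so that $|W|=k$. Dummies do not affect utilities, so no $k$-element set has a higher score than $W$.

Call a $k$-element set *ideal* if it contains at least $\min(k,|A_S|)$ members of $A_S$ and no member of $D_S$. Thanks to the dummies, ideal sets exist. Each of them gives utility at least $d$ to every voter in $S$. Let $T$ be an ideal set with $|T\cap W|$ as large as possible, and put

$$X:=T\setminus W,\qquad Y:=W\setminus T,\qquad r:=|X|=|Y|.$$

Then

$$x\in A_S\ \text{ or }\ y\in D_S\qquad\text{for every }(x,y)\in X\times Y. \tag{2}$$

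Indeed, if a pair violated (2), then $(T\setminus\{x\})\cup\{y\}$ would be ideal and would share more members with $W$.

The *swap* $(x,y)\in X\times Y$ replaces $y$ with $x$ in $W$. Let $v_i(c)$ be $1$ if $c\in A_i$, $-1$ if $c\in D_i$, and $0$ otherwise. The swap changes the utility of voter $i$ by $\delta_i(x,y):=v_i(x)-v_i(y)$. Her contribution to the change in score, summed over all $r^2$ swaps, is

$$\Delta_i:=\sum_{(x,y)\in X\times Y}\Bigl(f\bigl(w_i+\delta_i(x,y)\bigr)-f(w_i)\Bigr).$$

**The gain of the voters in $S$.** Let $i\in S$. By (2), each $\delta_i(x,y)$ lies in $\{0,1,2\}$. For these three values of $\delta$ we have

$$f(w_i+\delta)-f(w_i)\ge\frac{\delta}{w_i+3/2},$$

where the case $\delta=2$ is the inequality between the harmonic and arithmetic means. Each candidate in $X\cup Y$ occurs in exactly $r$ swaps, so

$$\sum_{(x,y)\in X\times Y}\delta_i(x,y)=r\bigl(u_i(T)-w_i\bigr)\ge r(d-w_i).$$

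Hence $\Delta_i\ge r\cdot\frac{d-w_i}{w_i+3/2}$. The function $w\mapsto\frac{d-w}{w+3/2}=\frac{d+3/2}{w+3/2}-1$ is convex for $w\ge0$. Jensen's inequality and then (1) give

$$\sum_{i\in S}\Delta_i\ \ge\ r|S|\cdot\frac{d-s}{s+3/2}\ \ge\ rn\cdot\frac{d-s}{d}. \tag{3}$$

**The loss of the other voters.** Let $i\notin S$, and call the candidates in $(X\cap D_i)\cup(Y\cap A_i)$ *costly*. Each of them contributes one unit to $w_i$, so there are at most $w_i$ of them. A swap involving $j$ costly candidates lowers her utility by at most $j$. Thus it does not lower her contribution to the score if $j=0$, lowers it by at most $\frac1{w_i}$ if $j=1$, and lowers it by at most

$$\frac1{w_i}+\frac1{w_i-1}=\frac2{w_i}+\frac1{w_i(w_i-1)}$$

if $j=2$. Each costly candidate occurs in $r$ swaps, and each pair of them occurs in at most one. Therefore

$$-\Delta_i\ \le\ rw_i\cdot\frac1{w_i}+\binom{w_i}2\cdot\frac1{w_i(w_i-1)}\ =\ r+\frac12. \tag{4}$$

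If $w_i\le1$, the terms with a zero denominator count no swaps and are omitted, so $-\Delta_i\le r+\frac12$ still holds.

**The total change.** By (3), (4), and then (1),

$$\frac1n\sum_{i\in V}\Delta_i\ \ge\ r\cdot\frac{d-s}{d}-(1-\alpha)\Bigl(r+\frac12\Bigr)\ =\ r\cdot\frac{\alpha d-s}{d}-\frac{1-\alpha}2\ \ge\ \frac{3r-(1-\alpha)d}{2d}.$$

The sets $T$ and $W$ differ in $2r$ candidates, so $d-w_i\le u_i(T)-w_i\le2r$ for every $i\in S$. Averaging over $S$ and using (1), we obtain $0\le(1-\alpha)d<d-s\le2r$. Consequently $r\ge1$ and

$$\sum_{i\in V}\Delta_i>\frac{nr}{2d}>0. \tag{5}$$

Some swap therefore raises the score of $W$, a contradiction. ∎

The constant $\frac32$ cannot be lowered. Kraiczy et al. [2026, Section 3.2] show that for every $\eta>0$ there are an election, an $\ell$-cohesive group $S$, and a PAV committee $W$ with $\mathrm{avgsat}_S(W)<\ell-\frac32+\eta$.

They also remark that their exchanges lead to a polynomial-time local search with their guarantee. Inequality (5) gives the same for the tight bound, with an explicit threshold.

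**Corollary 2.** *Start from any committee. While adding, removing, or replacing one candidate gives a committee whose score is higher by more than $\frac n{2km}$, make such a move. This process stops after $O(km\log(m+1))$ moves. The final committee $W$ satisfies $\mathrm{avgsat}_S(W)>\ell-\frac32$ for every $\ell$-cohesive group $S$.*

*Proof.* Scores lie between $0$ and $nf(m)$, so there are at most $2km\,f(m)$ moves.

The derivation of (5) from (1) does not use the optimality of $W$. If the final committee violated the bound, one of the $r^2$ swaps would therefore raise its score by more than $\frac n{2dr}$. This is at least $\frac n{2km}$, because $r\le k$ and $d\le m$. Once the dummies are deleted, that swap is an addition, a removal, or a replacement, so the process would not have stopped. ∎

## 4 Conclusion

In the symmetric utility model, PAV falls short of a cohesive group's claim by less than $\frac32$ on average, and this constant is the best possible for the rule. The proof needs only single swaps towards the nearest ideal committee, so the guarantee is also attainable in polynomial time.

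The bound on the committee size enters through the fact that every pair in $X\times Y$ is a feasible swap. Under further restrictions, such as diversity quotas, fewer swaps are available, and it would be interesting to know what guarantee survives. The question of Kraiczy et al. about the best Thiele score sequence for this model is not addressed here.
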